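\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\bB{{\mathbb B}}
\newcommand\bE{{\mathbb E}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\hS{\hat S}
\newcommand\tri{{|\:\!\!|\:\!\!|}}
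\newcommand\Leb{\operatorname{Leb}}
\newcommand\cum{\operatorname{cum}}

\begin{document}

\title[Optimal Error Bounds for Sequential Systems]{Optimal Error Bounds in the Central Limit Theorem for Sequential Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Birkhoff sums of H\"older observables, along any sequence of finite horizon dispersing billiard maps with uniformly bounded geometry, satisfy the Central Limit Theorem with the optimal error $\cO(\sigma_n^{-1})$, where $\sigma_n^2$ is the variance. No growth rate of the variance is assumed, and consecutive tables need not be close. In the abstract transfer operator setting of Demers and Liverani we show that this error bound is false in general, and we determine the best possible one. The main tool for billiards is a quantitative form of Liv\v{s}ic regularity.
\end{abstract}
\maketitle

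\section{Introduction}

Our subject is the speed of convergence in the self-normed Central Limit Theorem for Birkhoff sums along a sequence of maps. When the system changes with time, the variance $\sigma_n^2$ can grow arbitrarily slowly. The natural goal is to bound the Kolmogorov distance $\Delta_n$ to the Gaussian by $C\sigma_n^{-1}$, as for bounded independent variables. For sequential expanding maps the Central Limit Theorem is in \cite{CR}, and error bounds under a growth condition are in \cite{H20}. The bound $C\sigma_n^{-1}$ with no growth condition is due to Dolgopyat and Hafouta, for elliptic Markov chains \cite{DH23} and for expanding maps and small perturbations of Axiom A maps \cite{DH24}. Recently \cite{HL} obtained Wasserstein rates of order $n^{-1/2}$ under functional correlation bounds, and of order $\sigma_n^{-1}$ for bounded $\psi$-mixing sequences.

Demers and Liverani \cite{DL25} introduced an abstract setting wide enough to contain dispersing billiards (see also the survey \cite{DL26}). They proved
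\begin{equation}\label{eq:DL}
\Delta_n\le C\,n\,\sigma_n^{-3}(\ln\sigma_n)^2\qquad\text{when }\sigma_n\ge c\,n^{1/3}\ln(n+1).
\end{equation}
For billiards they also need the sequence to be \emph{admissible}, that is, made of long blocks of nearly identical tables. The results on loss of memory in \cite{SYZ,DL22} carry restrictions of the same kind. In \cite[Remark 2.11]{DL25} they identify the obstacle to an optimal result: one needs to control the higher moments by the variance.

We settle the question both for billiards and in the abstract setting, and the two answers differ. For billiards $\Delta_n\le C\sigma_n^{-1}$ holds for every sequence, with neither a growth condition nor admissibility. In the abstract setting the optimal bound is $\sigma_n^{-1}(1+n/\sigma_n^2)^{1/(p-2)}$ if the twisted transfer operators have $p$ derivatives, and $\sigma_n^{-1}\ln(e+n/\sigma_n^2)$ if they are analytic. In particular, the abstract hypotheses together with $\sigma_n\to\infty$ do not imply the Central Limit Theorem, even for bounded observables. (For polynomially mixing maps, the need for a growth condition in the invariance principle is shown in \cite{FW}.)

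The results are stated in Section~\ref{sec:setting}, and the abstract ones are proved in Sections~\ref{sec:abs proof} and~\ref{sec:sharp}. Cutting time into blocks of bounded variance, and the perturbative treatment of the twisted operators, are ideas of \cite{DH23,DH24}. What we add there is an interpolation argument that replaces their moment bounds, and the examples.

Most of the work concerns billiards. In Section~\ref{sec:leaves} we show that if a function that is H\"older along stable leaves is close to one that is H\"older along unstable leaves, then both are close to a H\"older function. The starting point is the Hopf argument, as used for local ergodicity by Sinai and Chernov \cite{SC}. The closest regularity result we know is that of Nicol and Scott \cite{NS}, who show for a single billiard that measurable coboundaries are regular on some open set. In Section~\ref{sec:billiard} we use this tool twice: to remove admissibility, and to bound the higher moments. The first use involves a compactness argument, so our constants for billiards are not explicit.

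\subsection*{Notation}
For maps $f_k$ we write $f_{k,j}=f_{k-1}\circ\dots\circ f_j$ when $k\ge j$, and $f_{j,k}=f_{k,j}^{-1}$ if the maps are invertible. Given real observables $g_k$ and an initial law $\bP$, set
\begin{gather*}
S_n=\sum_{k=0}^{n-1}g_k\circ f_{k,0},\qquad \hS_n=S_n-\bE(S_n),\qquad \sigma_n^2=\bE(\hS_n^2),\\
\Delta_n=\sup_{x\in\bR}\Big|\bP(\hS_n\le x\sigma_n)-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}dy\Big|.
\end{gather*}
The letters $C,c$ denote positive constants, changing from line to line, that depend only on the constants in the hypotheses. We write $a\asymp b$ for $cb\le a\le Cb$. The arclength measure of a subset $A$ of a curve is $|A|$.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Sequential Dispersing Billiards: A Preview}
Fix the number of scatterers, their perimeters, and $\tau_*,\cK_*,E_*>0$. As in \cite{DL22,DL25}, let $\cF=\cF(\tau_*,\cK_*,E_*)$ be the family of collision maps of tables on $\mathbb T^2$ with disjoint convex scatterers, free flights in $[\tau_*,\tau_*^{-1}]$, curvatures in $[\cK_*,\cK_*^{-1}]$, and boundaries of $C^3$ norm at most $E_*$. These maps act on a common union of cylinders $M$, with coordinates $(r,\vf)$, $|\vf|\le\pi/2$. They preserve the probability measure $\mu$ proportional to $\cos\vf\,dr\,d\vf$. The norm $|\cdot|_{C^\alpha}$ is the supremum norm plus the largest H\"older constant on a component of $M$.

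In this subsection $\alpha\in(0,1]$ and $K\ge1$ are fixed, $f_k=T_k$ is an \emph{arbitrary} sequence in $\cF$, $|g_k|_{C^\alpha}\le K$, and $d\bP=\rho\,d\mu$ with $|\rho|_{C^\alpha}\le K$. Constants depend only on $\cF,\alpha,K$.

\begin{thm}\label{thm:billiard}
For every $n$ with $\sigma_n>0$,
\[
\Delta_n\le C\sigma_n^{-1}.
\]
Moreover, for each $j\ge1$ there is $C_j$ such that $\bE(|\hS_n|^j)\le C_j(1+\sigma_n)^j$ for all $n$.
\end{thm}

This contains \cite[Theorems 2.2 and 7.13]{DL25}. The rate cannot be improved: if the $g_k$ are integer valued, for instance indicators of scatterers, then $\Delta_n\ge c\min\{1,\sigma_n^{-1}\}$ by \eqref{eq:lattice} below. The proof rests on the next two results.

\begin{thm}\label{thm:memory}
For all $\phi,\psi\in C^\alpha(M)$ and $n\ge0$,
\[
\Big|\int\phi\cdot\psi\circ T_{n,0}\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\le Ce^{-cn}|\phi|_{C^\alpha}|\psi|_{C^\alpha}.
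\]
\end{thm}

\begin{thm}\label{thm:livsic}
There is $q\ge1$ with the following property. If $\rho=1$ and $\int g_k\,d\mu=0$ for all $k$, then for each $n$ there are $u_0,\dots,u_n$ with $|u_k|_{C^\alpha}\le C$ and
\[
\sum_{k=0}^{n-1}\|g_k+u_k-u_{k+1}\circ T_k\|_{L^\infty}^q\le C(1+\sigma_n^2).
\]
\end{thm}

Theorem~\ref{thm:livsic} also allows one to check the growth of the variance on a single orbit. In \cite{DL25} this is done for expanding maps only; see Lemma 6.5 and Remark 7.17 there.

\begin{cor}\label{cor:variance}
In the setting of Theorem~\ref{thm:livsic}, $1+\sigma_n^2\ge c\,n^{1-q}\|S_n\|_{L^\infty}^q$. If in addition $T_k=T$, $g_k=g$ and $\liminf\sigma_n^2/n=0$, then $g=u\circ T-u$ almost everywhere for some $u\in C^\alpha(M)$.
\end{cor}

\subsection{Abstract Framework and Central Limit Theorems}
Let $f_k:(M_k,\mu_k)\to(M_{k+1},\mu_{k+1})$ be nonsingular maps of probability spaces, with transfer operators $\cL_k$, and put $\cL_{k,t}h=\cL_k(e^{itg_k}h)$. Let $(\bB_k,\|\cdot\|_k)$ be complex Banach spaces, obtained by completing spaces of integrable functions, to which the integrals and the operators $\cL_{k,t}$, $t$ small, extend continuously. Let $d\bP=\rho\,d\mu_0$ with $\rho\in\bB_0$, and $\rho_k=\cL_{k-1}\cdots\cL_0\rho$, so that
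\begin{equation}\label{eq:char}
\bE\big(e^{it(S_b-S_a)}\big)=\int\cL_{b-1,t}\cdots\cL_{a,t}\rho_a\,d\mu_b .
\end{equation}
Fix $K\ge2$, $c_0>0$ and $p\in\{3,4,\dots,\infty\}$. We assume $\|\rho\|_0\le K$ and the following.
\begin{itemize}
\item[\bf(M)] For $j\le k$ and $h\in\bB_j$ we have $|\int h\,d\mu_j|\le K\|h\|_j$ and $\|\cL_{k-1}\cdots\cL_jh\|_k\le K\|h\|_j$. If $\int h\,d\mu_j=0$, then $\|\cL_{k-1}\cdots\cL_jh\|_k\le Ke^{-c_0(k-j)}\|h\|_j$.
\item[\bf(O$_p$)] If $p<\infty$, the map $t\mapsto\cL_{k,t}\in L(\bB_k,\bB_{k+1})$ is $C^{p-1}$ for $|t|\le1/K$. Its derivatives up to order $p-1$, and the Lipschitz constant of the last one, are bounded by $K$. If $p=\infty$, it extends analytically to the complex disc $|t|\le 1/K$, with norm at most $K$.
\end{itemize}
The cone conditions (C-1)--(C-4) of \cite[Section 2.3]{DL25} imply (M), as shown there. Their condition (O-1) is the bound $\|\cL_{k,t}(g_k^jh)\|_{k+1}\le K^j\|h\|_k$ for $1\le j\le j_0$. Read, as in \cite[Section 4]{DL25}, as a bound on the derivatives $\partial_t^j\cL_{k,t}=i^j\cL_{k,t}(g_k^j\,\cdot)$, it gives (O$_p$) with $p=j_0$. We do not assume their conditions (O-2) and (O-3). Define
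\[
D_n=\big(1+n\sigma_n^{-2}\big)^{\frac1{p-2}}\quad\text{if }p<\infty,\qquad D_n=\ln\big(e+n\sigma_n^{-2}\big)\quad\text{if }p=\infty .
\]

\begin{thm}\label{thm:abstract}
Assume {\rm(M)} and {\rm(O$_p$)}. If $\sigma_n\ge1$ and $|\lambda|\le c\sigma_n$, then
\begin{equation}\label{eq:An}
\bE\big(e^{i\lambda\hS_n/\sigma_n}\big)=e^{-\frac{\lambda^2}2+A_n(\lambda)},\qquad |A_n(\lambda)|+|\lambda A_n'(\lambda)|\le CD_n\sigma_n^{-1}|\lambda|^3 .
\end{equation}
Moreover, $\Delta_n\le CD_n\sigma_n^{-1}$ whenever $\sigma_n>0$.
\end{thm}

Recall that $\sigma_n^2\le Cn$. For $p=4$, the case of \cite[Theorems 2.7 and 2.8]{DL25}, the bound is thus $C\sqrt n\,\sigma_n^{-2}$. It improves \eqref{eq:DL} by the factor $\sqrt n\,\sigma_n^{-1}(\ln\sigma_n)^2$. The Central Limit Theorem follows as soon as $\sigma_n/n^{1/p}\to\infty$, or $\sigma_n/\ln n\to\infty$ when $p=\infty$. Nothing better is true.

\begin{thm}\label{thm:sharp}
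For each $p$ and each integer $L\ge2$ there is a system satisfying {\rm(M)} and {\rm(O$_p$)}, and also conditions {\rm(C-1)--(C-4), (O-1)--(O-3)} of \cite{DL25} with $j_0=p$, such that
\[
D_n\asymp L\quad\text{and}\quad\Delta_n\ge c\min\{1,D_n\sigma_n^{-1}\}\qquad\text{for all positive multiples $n$ of $L$.}
\]
All constants are independent of $L$. There is also a single system satisfying these conditions with $p=\infty$ and $0\le g_k\le1$, for which $\sigma_n\to\infty$ but $\Delta_n\not\to0$.
\end{thm}

\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:abs proof}

Let $t_0\in(0,1/K]$. For a function $F$ of $t$ with values in a Banach space, and $p<\infty$, set
\[
[F]=\sum_{j=0}^p\frac{t_0^j}{j!}\sup_{|t|\le t_0}\|F^{(j)}(t)\|,
\]
where the supremum for $j=p$ stands for the Lipschitz constant of $F^{(p-1)}$. For $p=\infty$ we use analytic $F$, and $[F]$ is the supremum on the complex disc $|t|\le t_0$. In both cases $[\,\cdot\,]$ is submultiplicative, and $P_k=\cL_{k,t}-\cL_k$ satisfies $[P_k]\le Ct_0$. Let $\cD_a=\{h\in\bB_a:\int h\,d\mu_a=1,\ \|h\|_a\le K^2\}$, and note that $\rho_a\in\cD_a$.

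\begin{lem}\label{lem:additive}
If $t_0$ is small enough, then for $h\in\cD_a$ the function $t\mapsto\int\cL_{b-1,t}\cdots\cL_{a,t}h\,d\mu_b$ has a logarithm $\Pi^h_{a,b}$ vanishing at $0$. Writing $\Pi_{a,b}=\Pi_{a,b}^{\rho_a}$, we have, for $a\le b\le d$,
\[
[\Pi_{a,b}]\le C(b-a),\qquad[\Pi^h_{a,b}-\Pi_{a,b}]\le C,\qquad[\Pi_{a,d}-\Pi_{a,b}-\Pi_{b,d}]\le C .
\]
\end{lem}

\begin{proof}
For functions $v$ of $t$ with values in the zero mean subspace of $\bB_k$, set
\[
[v]_k^*=\sup_{m\ge0}e^{c_0m}[\cL_{k+m-1}\cdots\cL_kv].
\]
By (M), $[v]\le[v]^*_k\le K[v]$ and $[\cL_kv]^*_{k+1}\le e^{-c_0}[v]^*_k$. With $h=\rho_k+v$, define
\[
\lambda_k(v)=1+\int P_kh\,d\mu_{k+1},\qquad
\Psi_k(v)=\frac{\cL_{k,t}h}{\lambda_k(v)}-\rho_{k+1}=\cL_kv+\frac{P_kh-(\lambda_k(v)-1)\cL_kh}{\lambda_k(v)} .
\]
On the ball $U_k=\{[v]_k^*\le2K^3\}$, both $\lambda_k-1$ and the last fraction have size and Lipschitz constant $\cO(t_0)$. Hence, for small $t_0$, $\Psi_k$ maps $U_k$ into $U_{k+1}$ and is a uniform contraction, while $\ln\lambda_k$ is bounded and Lipschitz on $U_k$. Given $h\in\cD_a$, put $v_a=h-\rho_a\in U_a$ and $v_{k+1}=\Psi_k(v_k)$. Then $\Pi^h_{a,b}=\sum_{k=a}^{b-1}\ln\lambda_k(v_k)$, which gives the first bound. Each of the other two compares such sums along two orbits that approach each other geometrically.
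\end{proof}

\begin{rem}\label{rem:O3}
The proof shows that (O-3) of \cite{DL25}, and hence (O-2), follows from the other hypotheses there. Let $\mathbf e_j\in\cD_j$ be the order unit, fix a real $t$ with $|t|\le t_0$, and write $\mathbf L=\cL_{k-1,t}\cdots\cL_{j,t}$. Put $\alpha_{k,j}=\int\mathbf L\mathbf e_j$, $h_{k,j}=\mathbf L\mathbf e_j/\alpha_{k,j}$ and $\ell_{k,j}(h)=\int\mathbf Lh/\alpha_{k,j}$. For $h\in\rho_j+U_j$, in particular for $h=h_{j,l}$ or $h\in\cD_j$, the contraction gives
\[
|\ell_{k,j}(h)|\asymp1,\qquad\|\mathbf Lh-\alpha_{k,j}\ell_{k,j}(h)h_{k,j}\|_k\le C|\alpha_{k,j}|e^{-c(k-j)}.
\]
The upper bounds extend to the unit ball, whose elements are bounded linear combinations of two elements of $\cD_j$. Finally $\|h_{k,j}\|_k\le C$, and $|\alpha_{k,j}|\le C$ because $|e^{\Pi_{j,k}(t)}|\le1$ by \eqref{eq:char}.
\end{rem}

By \eqref{eq:char}, the variance of $S_b-S_a$ is $V_{a,b}=-\Pi_{a,b}''(0)$.

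\begin{lem}\label{lem:blocks}
There is $t_1\in(0,t_0/4]$ such that $|\Pi_{0,n}''(t)|\le C(1+\sigma_n^2)$ for real $|t|\le t_1$. Suppose moreover that $p=\infty$, $j\ge3$, and the $j$th absolute central moment of $S_b-S_a$ stays bounded when $V_{a,b}$ does, uniformly in $a,b$. Then also $|\Pi_{0,n}^{(j)}(t)|\le C_j(1+\sigma_n^2)$ for real $|t|\le t_1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:additive} there is $C_0\ge1$ with $V_{a,a+1}\le C_0$ and $|V_{a,d}-V_{a,b}-V_{b,d}|\le C_0$. Let $a_0=0$, and let $a_{i+1}$ be the first $b\le n$ with $V_{a_i,b}\ge2C_0$, or $n$ if there is none. Stop when $a_N=n$. Each block has variance at most $4C_0$, and $\sigma_n^2\ge2C_0(N-1)-C_0(N-1)$. Thus $N\le1+\sigma_n^2$.

The characteristic function $\phi$ of a centered block sum satisfies $|\phi(t)-1|\le2C_0t^2\le\frac12$ for $|t|\le t_1$, if $t_1$ is small. Its derivatives are bounded by the corresponding absolute moments. Hence $\Pi''_{a_i,a_{i+1}}=(\ln\phi)''$ is bounded, and under the extra hypothesis so is $\Pi^{(j)}_{a_i,a_{i+1}}$. We conclude because $[\Pi_{0,n}-\sum_i\Pi_{a_i,a_{i+1}}]\le CN$, using Cauchy's estimates if $p=\infty$.
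\end{proof}

\begin{lem}\label{lem:esseen}
Suppose that $\sigma_n\ge1$, $D\ge1$, and $\Pi_{0,n}''$ has Lipschitz constant at most $CD\sigma_n^2$ on $[-t_1/2,t_1/2]$. Then \eqref{eq:An} holds with $D$ in place of $D_n$, and $\Delta_n\le CD\sigma_n^{-1}$.
\end{lem}

\begin{proof}
The first claim is Taylor's formula. For $|\lambda|\le c\sigma_n/D$ it gives $|A_n(\lambda)|\le\lambda^2/4$, so
\[
\big|\bE(e^{i\lambda\hS_n/\sigma_n})-e^{-\lambda^2/2}\big|\le CD\sigma_n^{-1}|\lambda|^3e^{-\lambda^2/4}.
\]
The smoothing inequality \cite[XVI.3, (3.13)]{Fe}, with cutoff $c\sigma_n/D$, gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Since $D_n\ge1$, we may assume $\sigma_n\ge1$. Then $f=\Pi''_{0,n}$ is bounded by $C\sigma_n^2$ on $[-t_1,t_1]$, while $[\Pi_{0,n}]\le Cn$. We interpolate between these bounds to verify the hypothesis of Lemma~\ref{lem:esseen} with $D=D_n$. For $p=3$ it is immediate.

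Let $3<p<\infty$. On a subinterval of length $t_1/D_n$, let $P$ be a Taylor polynomial of $f$ of degree $p-3$. Then $|f-P|\le CnD_n^{2-p}\le C\sigma_n^2$ and $|f'-P'|\le CD_n\sigma_n^2$. Thus $|P|\le C\sigma_n^2$, and Markov's inequality for polynomials gives $|P'|\le CD_n\sigma_n^2$.

For $p=\infty$, let $P$ be the Taylor polynomial of $f$ at $0$ of degree $d=\lceil2D_n\rceil$. On $[-t_1,t_1]$, Cauchy's estimates give $|f-P|+|f'-P'|\le Cn2^{-d}\le C\sigma_n^2$. Bernstein's inequality then gives $|P'|\le Cd\sigma_n^2$ on $[-t_1/2,t_1/2]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

If $S_n$ takes values in $L\bZ$, the distribution function of $\hS_n/\sigma_n$ is constant on a subinterval of $[-1,1]$ of length $\frac12\min\{1,L/\sigma_n\}$. Hence
\begin{equation}\label{eq:lattice}
\Delta_n\ge c\min\{1,L\sigma_n^{-1}\}.
\end{equation}
In the examples $M_k=\bR/\bZ$ with Lebesgue measure, $\rho=1$, and the order unit is $1$. By Remark~\ref{rem:O3} it suffices to check the cone conditions and (O-1).

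\smallskip\noindent\emph{The case $p<\infty$.} Let $f_k(x)=L^px$ and $g_k=g=L\mathbf 1_{[0,L^{-p})}$, and take the cone of positive constants. Then $\cL_{k,t}(g^j)$ is the constant $\int g^je^{itg}$, of modulus at most $1$ for $j\le p$. The summands of $S_n$ are independent, so $\sigma_n^2=nL^{2-p}(1-L^{-p})$ and $D_n\asymp L$. Now use \eqref{eq:lattice}.

\smallskip\noindent\emph{The case $p=\infty$.} Let $s=2^{-L}$ and $g_k=g=\mathbf 1_{[0,s)}$. Divide time into periods of length $L$, and let $i\in\{0,\dots,L-1\}$ be the position of $k$ in its period. Let $f_k$ be the identity if $i<L-1$, and $f_k(x)=2^Lx$ if $i=L-1$. On the functions $h=a+b(g-s)$ take the cone $\{2^{-i}|b|\le a\}\setminus\{0\}$. Its norm is $\|h\|_k=|a|+2^{-i}|b|$.

For $i<L-1$ the operator $\cL_k$ is the identity and halves the aperture of the cone, so the image has Hilbert diameter $\ln9$. For $i=L-1$ we have $\cL_kh=a$. This gives the cone conditions. Next, $gh=(a+b(1-s))g$, where $|a+b(1-s)|\le2^i\|h\|_k$ and $\|g\|_k\le2^{1-i}$. So $\|gh\|_k\le2\|h\|_k$, which gives (O-1) with $j_0=\infty$ and (O$_\infty$).

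If $n=NL$, then $S_n/L$ is binomial with parameters $N$ and $s$. Therefore $n/\sigma_n^2=2^L/(L(1-s))$ and $D_n\asymp L$, and \eqref{eq:lattice} applies again.

Finally, periods of different lengths can be concatenated, since the last operator of a period has only constants in its range. For $m=2,3,\dots$ in turn, use $2^{m!}$ periods of length $m!$. The periods contribute independently, so $\sigma_n\to\infty$. At the end of stage $m$ the earlier stages have variance $o(m!^2)$. Along these times $\hS_n/\sigma_n$ therefore converges in law to a centered Poisson variable of parameter one. \qed

\section{Stable and Unstable Leaves}\label{sec:leaves}

This section is purely geometric and uses no mixing. We measure smallness in probability by
\[
\langle w\rangle=\inf\{\eta>0:\mu(|w|>\eta)\le\eta\}.
\]
This quantity is subadditive, invariant under the maps of $\cF$, and at most $\min\{1,\|w\|_{L^2}^{2/3}\}$. We also use the elementary bound $\Leb(A)\le C\mu(A)^{1/2}$.

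\subsection{Uniform Properties of the Family $\cF$}
A curve is \emph{stable} if its slope $d\vf/dr$ lies in $[-\cK_*^{-1}-\tau_*^{-1},-\cK_*]$, and \emph{unstable} if its slope lies in the opposite interval. Such curves have bounded length. A stable and an unstable curve meet a bounded number of times, at angles bounded below. A \emph{line} is a curve of constant slope crossing a cylinder of $M$.

Let $\cS_0=\{|\vf|=\pi/2\}$. The homogeneity strips are $\bH_{\pm k}=\{(k+1)^{-2}\le\frac\pi2\mp\vf\le k^{-2}\}$, $k\ge k_0$, together with the central part $\bH_0$. Let $\cW^s$ be the class of stable curves that lie in one strip and have length at most $\delta_0$ and curvature at most $\bar B$, with $k_0,\delta_0,\bar B$ as in \cite{DL22}. The following facts hold uniformly for all sequences in $\cF$; see \cite[Section 3]{DL22} and \cite[Chapters 4 and 5]{CM}.
\begin{itemize}
\item[\bf(B1)] $DT^{-1}$ maps the vectors with $dr\,d\vf\le0$ to stable vectors. For stable $v$ we have $\|D_xT^{-1}v\|\asymp\|v\|/\cos\vf(T^{-1}x)$ and $\|DT_{n,0}^{-1}v\|\ge c\Lambda^n\|v\|$, with $\Lambda>1$.
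\item[\bf(B2)] $T$ is $C^2$ off $\cS_0\cup T^{-1}\cS_0$, and $T^{-1}\cS_0$ is contained in a bounded number of stable curves.
\item[\bf(B3)] $T^{-1}$ preserves the curvature bound $\bar B$ for stable curves. If $T_{j,0}W\in\cW^s$ for $0\le j\le n$, then the logarithm of the Jacobian $J_WT_{n,0}$ along $W$ has $\frac13$-H\"older constant at most $C$.
\item[\bf(B4)] (Growth Lemma.) For $W\in\cW^s$, the set $T_{n,0}^{-1}W$ splits, up to a countable set, into curves $W_i$ as in (B3) with $\sum_i\sup J_{W_i}T_{n,0}\le C$.
\end{itemize}
The involution $\vf\mapsto-\vf$ conjugates $T$ to $T^{-1}$. So each statement, here and below, has a time reversed version, which we use freely.

\subsection{Leaves}
Fix a foliation of $M$ by parallel stable lines. Given $T_0,\dots,T_{m-1}\in\cF$, $m\ge1$, let $\Omega$ be the open set of $x\notin\cS_0$ such that $T_{j,0}x$ is interior to a strip for $1\le j\le m$. The \emph{stable leaves} are the components of the sets $\Omega\cap T_{m,0}^{-1}H$, with $H$ a line of the foliation. They are disjoint stable curves of curvature at most $\bar B$, and $T_{j,0}$ contracts them by a factor $C\Lambda^{-j}$ for $j\le m$. Note that a leaf itself may cross many strips.

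Let $W^s(x)$ be the leaf through $x$. Let $\ell^s(x)$ be the distance in the coordinate $\vf$ from $x$ to the nearer endpoint of $W^s(x)$, with $\ell^s=0$ off $\Omega$. Unstable leaves $W^u(x)$, and $\ell^u$, are defined in the same way from any finite sequence of past maps. No constant below depends on the maps or on their number. The next lemma is a finite time version of familiar facts about a single billiard \cite[Chapter 5]{CM}.

\begin{lem}\label{lem:leaves}
There is $C_1\ge\Lambda$ such that the following hold.
\begin{itemize}
\item[a)] For each unstable line $H$ and $\ve>0$, $|\{x\in H:\ell^s(x)<\ve\}|\le C\ve$.
\item[b)] For each integer $N\ge1$ there is a union $\cG^s$ of at most $C_1^N$ stable curves such that, for all $\ve>0$,
\[
\Leb\{x:\ell^s(x)<\ve,\ d(x,\cS_0\cup\cG^s)>C_1\ve\}\le C\Lambda^{-N}\ve .
\]
\item[c)] If $Z$ is a Borel subset of an unstable curve $W$, the union of the stable leaves meeting $Z$ has $\mu$-measure at most $C|Z|$.
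\end{itemize}
\end{lem}

\begin{proof}
By (B1) and (B2), the image of an unstable curve under one map meets $\bH_k$ in a bounded number of unstable curves, on which the inverse map has Jacobian at most $C(1+|k|)^{-2}$. Use this at the first and last steps, and (B4) in between. We find that, for $j\ge1$, $T_{j,0}H\cap\bH_k$ splits into unstable curves $W_i$ with $\sum_i\sup J_{W_i}T_{j,0}^{-1}\le C(1+|k|)^{-2}$. By transversality on each $W_i$,
\begin{equation}\label{eq:near}
\big|\{x\in H:T_{j,0}x\in\bH_k,\ d(T_{j,0}x,\partial\bH_k\cup T_j^{-1}\cS_0)\le\eta\}\big|\le C(1+|k|)^{-2}\eta ,
\end{equation}
where $T_j^{-1}\cS_0$ is omitted if $j=m$.

If $\ell^s(x)<\ve$, then $x$ is joined along its leaf to a point $y\notin\Omega$ by an arc of length at most $C\ve$ (take $y=x$ if $x\notin\Omega$). Consider the first condition in the definition of $\Omega$ that fails at $y$. Either $y\in\cS_0\cup T_0^{-1}\cS_0$, or there are $j\ge1$ and $k$ such that $T_{j,0}$ is smooth at $y$, $T_{j,0}x\in\bH_k$ and $T_{j,0}y\in\partial\bH_k\cup T_j^{-1}\cS_0$. The first alternative accounts for length at most $C\ve$ on $H$. In the second, $x$ belongs to the set in \eqref{eq:near} with $\eta=C\Lambda^{-j}\ve$. Summing over $j$ and $k$ proves (a).

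For (b), let $\cG^s$ cover $T_0^{-1}\cS_0$ and all the points $y$ of the second kind with $j\le N$ and $|k|\le\Lambda^N$. By (B1) and (B2), the preimage of a stable or horizontal curve under one map consists of a bounded number of stable curves. So $C_1^N$ curves suffice. The sum of \eqref{eq:near} over the remaining $j,k$ is at most $C\Lambda^{-N}\ve$. Now integrate over a family of parallel lines $H$.

For (c), let $J^u(y)$ and $J^s(y)$ be the Jacobians of $T_{m,0}$ at $y\in Z\cap\Omega$ along $W$ and along $W^s(y)$. By transversality and the invariance of $\mu$,
\[
J^u(y)J^s(y)\asymp\cos\vf(y)/\cos\vf(T_{m,0}y).
\]
By (B3), applied to boundedly many pieces of $T_0W^s(y)$, and by (B1), we have $|T_{m,0}W^s(y)|\le CJ^s(y)/\cos\vf(y)$. On $T_{m,0}W^s(y)$ the function $\cos\vf$ varies by a bounded factor. We compute the measure of the union of leaves at time $m$, by Fubini along the foliation. It is at most
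\[
C\int_{Z\cap\Omega}J^u(y)\,|T_{m,0}W^s(y)|\cos\vf(T_{m,0}y)\,dy\le C|Z|.\qedhere
\]
\end{proof}

\subsection{Leafwise Regularity Implies H\"older Continuity}

\begin{prop}\label{prop:regularity}
Let $\alpha\in(0,1]$. There are $\kappa,C>0$ with the following property. Let $w^+,w^-$ be Borel functions with $\alpha$-H\"older constant at most $1$ on every stable leaf and on every unstable leaf, respectively. If $\delta>0$ and $\|w^+-w^-\|_{L^2(\mu)}\le\delta$, then there is a function $u$, with $\alpha$-H\"older constant at most $C$ on each component of $M$, such that $\langle w^+-u\rangle\le C\delta^\kappa$.
\end{prop}

The idea is that, along an unstable line, short stable leaves leave only a bounded number of gaps at each scale. So $w^+$ is H\"older on the line apart from a bounded number of possible jumps. On most lines the unstable leaves bridge these last gaps.

\begin{proof}
We may assume that $\delta$ is small. Put $\ve_0=\delta^{1/20}$, $\ve_i=2^i\ve_0$ and $Z=\{|w^+-w^-|>\ve_0\}$. Then $\mu(Z)\le\ve_0^{38}$ and $\Leb(Z)\le C\ve_0^{19}$.

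\smallskip\noindent\emph{Step 1: nearby points with long leaves.} We claim that there are a constant $L$ and a set $E\supset Z$ with $\Leb(E)\le\ve_0^2$ such that, for each scale $\ve_i\le L^{-2}$,
\begin{equation}\label{eq:link}
|w^+(y)-w^+(y')|\le C\ve_i^\alpha
\end{equation}
whenever $y,y'\notin E$, $d(y,y')\le\ve_i$, and either $\ell^s\ge L\ve_i$ at both points or $\ell^u\ge L\ve_i$ at both points.

Call $z$ \emph{clean} if $|W^u(z)\cap Z|\le\ve_0^{10}$. Let $(H_t)$ be a foliation by parallel stable lines. Then $|W^u(z)\cap Z|$ is at most $C$ times the measure of the set of $t$ for which $W^u(z)$ meets $Z\cap H_t$. Lemma~\ref{lem:leaves}(c), time reversed, gives $\int|W^u(z)\cap Z|\,d\mu(z)\le C\Leb(Z)$. So the points that are not clean have $\mu$-measure $\cO(\ve_0^9)$, and Lebesgue measure less than $\ve_0^2$.

Let $\ve=\ve_i$, let $B$ be a disc of radius $2\ve$ centered at $(r_0,\vf_0)$, and suppose that $A=\{y\in B:\ell^s(y)\ge L\ve\}$ is not empty. The leaves through $A$ are graphs $r=\gamma(\vf)$ over $J=\{|\vf-\vf_0|\le L\ve/2\}$. They do not cross, so the difference $f$ of two of them has constant sign. Hence
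\[
|f(\vf_0+s)|\le|f(\vf_0+s)+f(\vf_0-s)|\le2|f(\vf_0)|+Cs^2 .
\]
Since $L^2\ve\le1$, over $J$ all these leaves lie within horizontal distance $C_2\ve$ of the tangent line to one of them. Call this parallelogram $\Sigma$. There is $C_3$ such that, if $L\ge4C_3$, $z$ lies in the middle half of $\Sigma$ and $\ell^u(z)\ge C_3\ve$, then $W^u(z)$ crosses $\Sigma$ and so meets all these leaves. Neither $C_2$ nor $C_3$ depends on $L$.

The middle half of $\Sigma$ has area $C_2L\ve^2$. By Lemma~\ref{lem:leaves}(a), time reversed, its points with $\ell^u<C_3\ve$ have area at most $CC_2C_3\ve^2$. Fix $L$ so large that the rest has area at least $\ve^2$, and choose a clean point $z$ in it. If $y\in A$ and the crossing point of $W^s(y)$ and $W^u(z)$ is not in $Z$, then $|w^+(y)-w^-(z)|\le C\ve^\alpha$. By Lemma~\ref{lem:leaves}(c), the other points of $A$ have $\mu$-measure $\cO(\ve_0^{10})$.

At each scale take $\cO(\ve^{-2})$ discs such that any two points at distance at most $\ve$ lie in a common one. Repeat the construction with stable and unstable exchanged. Let $E$ be the union of $Z$ and all the exceptional sets. Then $\mu(E)\le C\ve_0^8$, and the claim follows.

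\smallskip\noindent\emph{Step 2: good lines.} Let $N$ be the largest integer with $C_1^{4N}\le\ve_0^{-1}$. Then $\Lambda^{-N}\le C\ve_0^{\kappa_1}$, where $\kappa_1=\ln\Lambda/(4\ln C_1)\le\frac14$. Apply Lemma~\ref{lem:leaves}(b) and its time reversal with $\ve=L\ve_0$, and let $E'$ be the union of $E$ and the two sets appearing there. Then $\Leb(E')\le C\ve_0^{1+\kappa_1}$. By transversality, the points within $(C_1L+1)\ve_0$ of both $\cG^s$ and $\cG^u$ are covered by $\cO(C_1^{2N})=\cO(\ve_0^{-1/2})$ discs of radius $\cO(\ve_0)$.

From now on we remove from each line the points within $C_1L\ve_0$ of $\cS_0$. Call an unstable line $H$ \emph{good} if it misses these discs and $|H\cap E'|\le\ve_0/4$. In a parallel family, the lines that are not good have measure $\cO(\ve_0^{\kappa_1})$. For a good line $H$ define
\[
F_0=H\setminus E',\qquad F_i=\{y\in F_0:\ell^s(y)\ge L\ve_i\}\quad(i\ge1).
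\]
These sets decrease with $i$, and $|H\setminus F_i|\le C\ve_i$ by Lemma~\ref{lem:leaves}(a). Moreover, \eqref{eq:link} holds for all $y,y'\in F_i$ at distance at most $\ve_i\le L^{-2}$. For $i\ge1$ this is Step 1. For $i=0$, note that a segment of $H$ of length $\ve_0$ is farther than $C_1L\ve_0$ from $\cG^s$ or from $\cG^u$. So either all its points outside $E'$ have $\ell^s\ge L\ve_0$, or they all have $\ell^u\ge L\ve_0$, and Step 1 applies again.

\smallskip\noindent\emph{Step 3: regularity on a good line.} We show that, if $y,y'\in F_0$ are at distance $d\le L^{-2}/2$ along $H$, then
\begin{equation}\label{eq:on line}
|w^+(y)-w^+(y')|\le C(d+\ve_0)^\alpha .
\end{equation}
Let $i_1\ge0$ be minimal with $\ve_{i_1}\ge d$. Declare the interval $[y,y']$ \emph{pending}, and do the following for $i=i_1,\dots,0$. Cut each pending interval into cells of length $\ve_i/2$, the last possibly shorter. Choose a point of $F_i$ in each cell that contains one, and subdivide the interval at the chosen points. A resulting interval is \emph{settled} if it has length at most $\ve_i$ and both endpoints in $F_i$. Otherwise it is pending.

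After stage $i$, all the division points other than $y,y'$ lie in $F_i$. So, with at most two exceptions, the pending intervals are longer than $\ve_i$. At least a third of such an interval consists of cells missing $F_i$. Since $|H\setminus F_i|\le C\ve_i$, the pending intervals have total length $\cO(\ve_i)$ and their number is $\cO(1)$. Consequently each stage creates $\cO(1)$ intervals. After stage $0$ nothing is pending, because $y,y'\in F_0$ and $|H\setminus F_0|\le\ve_0/4$. Summing \eqref{eq:link} over the settled intervals gives the bound $C\sum_{i\le i_1}\ve_i^\alpha$, which proves \eqref{eq:on line}.

\smallskip\noindent\emph{Step 4: extension.} Fix two families of parallel unstable lines, with different slopes. Let $G$ be the union of the sets $F_0$ over the good lines of the first family. Then $\Leb(M\setminus G)\le C\ve_0^{\kappa_1}$. Put $\eta=\ve_0^{\kappa_1/2}$.

Let $y,y'\in G$ lie on lines $H,H'$, at a distance $d$ less than a small constant. The lines of the second family that cross both $H$ and $H'$ within $C(d+\eta)$ of $y$ have measure at least $\eta$; near $\cS_0$ one takes the crossings on the side away from $\cS_0$. Those that are not good, or that cross $H$ or $H'$ in $E'$, have measure $\cO(\eta^2)$. So one line remains, and three applications of \eqref{eq:on line} give
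\[
|w^+(y)-w^+(y')|\le C_4\big(d(y,y')^\alpha+\eta^\alpha\big).
\]
Passing through boundedly many points of $G$ and enlarging $C_4$, we get this for all $y,y'\in G$ in the same component of $M$. On each component set $u(x)=\inf_{y\in G}\{w^+(y)+C_4d(x,y)^\alpha\}$, the McShane extension. It has H\"older constant at most $C_4$, and $|u-w^+|\le C_4\eta^\alpha$ on $G$.
\end{proof}

\subsection{Smallness in Measure Implies Uniform Smallness}
As $T$ varies in $\cF$, its domains of continuity can be arbitrarily small. The next statement therefore does not follow from piecewise H\"older continuity alone.

\begin{prop}\label{prop:uniform}
If $T\in\cF$ and $|a|_{C^\alpha},|b|_{C^\alpha}\le1$, then $\|a+b\circ T\|_{L^\infty}\le C\langle a+b\circ T\rangle^{\alpha/6}$.
\end{prop}

\begin{proof}
Let $\delta>\langle a+b\circ T\rangle$; we may assume that $\delta$ is small. Lift the table to the plane and consider a free flight from a scatterer $B$ to a scatterer $B'$. Choose coordinates $(X,Y)$ in which it starts at the origin and follows the positive $X$ axis. We consider only the scatterers that meet $[-3\tau_*^{-1},3\tau_*^{-1}]\times[-1,1]$. Their number is bounded, and they lie in $\{|X|\le D\}$ for a constant $D$.

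Let $A$ be a large constant, and denote by $[Y^-,Y^+]$ the vertical extent of a scatterer. By the pigeonhole principle there is $\eta\in[\delta^{1/3},C\delta^{1/3}]$ such that none of the numbers $|Y^\pm|$ lies in $[\eta/A,A\eta]$. A scatterer meeting the band $\{|Y|\le\eta\}$ is then of exactly one of three types: \emph{upper} if $|Y^-|<\eta/A$, \emph{lower} if $|Y^+|<\eta/A$, and \emph{crossing} if $Y^-<-A\eta$ and $Y^+>A\eta$. The parts of these scatterers inside the band project to intervals of the $X$ axis at mutual distance at least $\tau_*/2$. This orders the scatterers, with \emph{gaps} between them.

Call a straight line $Y=l(X)$, oriented to the right, \emph{near} if $|l|\le\eta$ on $[-D,D]$. A near line meets every crossing scatterer. Let $X_0$ be the abscissa of the lowest point of an upper scatterer. A near line meets this scatterer if $l(X_0)\ge2\eta/A$. It misses it if $l(X_0)\le-2\eta/A$, because its slope is $\cO(\eta)$ and the scatterer lies above the parabola $Y^-+\cK_*(X-X_0)^2/2$. Lower scatterers behave symmetrically.

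Since the curvature is bounded below, the collision coordinates at which a line enters or leaves a scatterer $P$ are uniformly $\frac12$-H\"older functions of the line. So the value $a(P)$ of $a$ where a near line leaves $P$, and the value $b(P)$ of $b$ where it hits $P$, do not depend on the line up to $\cO(\eta^{\alpha/2})$. We write $\approx$ for equality up to such an error.

Fix a gap between $B$ and $B'$, with midpoint $X_*$. Let $U^-$ and $U^+$ be the closest scatterers to its left and right that are upper or crossing. Let $V^-$ and $V^+$ be the closest ones that are lower or crossing. If $A$ is large, the four lines
\[
l=\pm\frac\eta2,\qquad l=\pm\frac{\eta}{4D}(X-X_*)
\]
pass over $X_*$ in free flights realizing the four pairs in $\{U^-,V^-\}\times\{U^+,V^+\}$. In particular these scatterers exist, since free flights have length at most $\tau_*^{-1}$. The same pairs are realized by all lines within $\eta/A$ of these four on $[-D,D]$. As $\mu$ is proportional to the invariant measure on straight lines, each pair is realized by a set of near lines of $\mu$-measure at least $c\eta^2>\delta$. On one of them $|a+b\circ T|\le\delta$. Therefore
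\[
a(U^-)\approx a(V^-)\approx-b(U^+)\approx-b(V^+).
\]
Call this number the value of the gap.

No scatterer between $B$ and $B'$ is crossing. Passing an upper scatterer does not change $V^-$, and passing a lower one does not change $U^-$. So the boundedly many gaps between $B$ and $B'$ have the same value, up to $\approx$. The first has value $a(B)$ and the last has value $-b(B')$. Thus $a(B)+b(B')=\cO(\eta^{\alpha/2})=\cO(\delta^{\alpha/6})$.
\end{proof}

\section{Application: Sequential Billiard Maps}\label{sec:billiard}

\subsection{The Cone and a Weak Norm}
Let $\cL_Th=h\circ T^{-1}$, and let $\cL^{(n)}$ denote any composition of $n$ such operators with maps in $\cF$. We use the cone of \cite{DL22}, as presented in \cite[Section 7.1]{DL25}, with H\"older exponents $0<\beta<\alpha_0=\min\{\alpha,\frac14\}$. It has the form
\[
\cC=\{h\ne0:\ \tri h\tri_+\le L_0\tri h\tri_-,\ \ \cN(h)\le\tri h\tri_-\},\qquad L_0>1,
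\]
where
\[
\tri h\tri_+=\sup_{W,\psi}\frac{|\int_Wh\psi|}{\int_W\psi},\qquad\tri h\tri_-=\inf_{W,\psi}\frac{\int_Wh\psi}{\int_W\psi}.
\]
Here $W\in\cW^s$ has length in a fixed interval $[\delta_*,2\delta_*]$, and $\psi>0$ obeys a fixed bound on the $\beta$-H\"older constant of $\ln\psi$. The seminorm $\cN$ collects the second and third cone conditions, and $\cN(1)<1$. It follows that the cone norm $\|h\|=\inf\{s>0:s\pm h\in\cC\}$ is equivalent to $\tri h\tri_++\cN(h)$. We need four facts, in which $\gamma>0$ is fixed.
\begin{itemize}
\item[\bf(K1)] $|\int_Wh\psi|\le C\|h\|\,|W|^\gamma|\psi|_{C^\beta}$ for all $W\in\cW^s$.
\item[\bf(K2)] If the graphs of $\vf_1,\vf_2$ over an interval $I$ belong to $\cW^s$ and lie in the same strip, then
\[
\Big|\int_I\big[h(r,\vf_1(r))-h(r,\vf_2(r))\big]\omega(r)\,dr\Big|\le C\|h\|\,|\omega|_{C^{\alpha_0}}|\vf_1-\vf_2|_{C^1}^\gamma .
\]
\item[\bf(K3)] $\|\cL_Th\|\le C\|h\|$ for $T\in\cF$, and $\|gh\|\le C|g|_{C^{\alpha_0}}\|h\|$.
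\item[\bf(K4)] There are $n_0$ and $\chi<1$ such that, if $h\in\cC$ and $n\ge n_0$, then $f=\cL^{(n)}h$ satisfies $\tri f\tri_+\le3L_0\tri f\tri_-$ and $\cN(f)\le\chi\tri f\tri_-$.
\end{itemize}
Facts (K1) and (K2) are the second and third cone conditions for $\|h\|+h$, after writing a test function as a difference of two positive ones. Fact (K3) is \cite[Proposition 7.9 and Corollary 7.7]{DL25}. Fact (K4) is \cite[Proposition 5.1]{DL22}, which holds for arbitrary sequences. Admissibility is used in \cite{DL22} only to contract the parameter $L_0$, and this is the step that we replace.

Let $\cV$ be the space of bounded real Borel functions with $\|h\|<\infty$, and set
\[
|h|_w=\sup\Big\{\Big|\int_Wh\psi\Big|:\ W\in\cW^s,\ |\psi|_{C^{\alpha_0}(W)}\le1\Big\}.
\]
The following estimates are of the kind introduced for billiards in \cite{DZ}.

\begin{lem}\label{lem:weak}
{\rm a)} For $h\in\cV$, $n\ge0$ and $\psi\in C^1(M)$,
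\begin{gather*}
\|\cL^{(n)}h\|\le C\|h\|,\qquad|\cL^{(n)}h|_w\le C|h|_w,\\
\tri\cL^{(n)}h\tri_+\le C(\Lambda^{-\beta n}\|h\|+|h|_w),\qquad\Big|\int h\psi\,d\mu\Big|\le C|h|_w|\psi|_{C^1}.
\end{gather*}
{\rm b)} For each $\eta>0$ there are finitely many bounded functions $\Psi_i$ such that, for all $h\in\cV$, $|\int h\Psi_i\,d\mu|\le C\|h\|$ and
\[
|h|_w\le\eta\|h\|+\max_i\Big|\int h\Psi_i\,d\mu\Big| .
\]
\end{lem}

\begin{proof}
(a) For $n<n_0$ the first bound follows from (K3). For $n\ge n_0$ and $\|h\|<1$, apply (K4) to $1\pm h$. This gives $\tri\cL^{(n)}h\tri_+\le1$, and then $\cN(\cL^{(n)}h)\le3$.

For the next two bounds write $\int_W\cL^{(n)}h\,\psi=\sum_i\int_{W_i}h\,(\psi\circ T_{n,0})\,J_{W_i}T_{n,0}$. By (B3) and (B4), $\sum_i|J_{W_i}T_{n,0}|_{C^{1/3}}\le C$. By (B1), $|\psi\circ T_{n,0}|_{C^{\alpha_0}(W_i)}\le C|\psi|_{C^{\alpha_0}}$, which gives the second bound. Also $\psi\circ T_{n,0}$ differs from one of its values by $\cO(\Lambda^{-\beta n}|\psi|_{C^\beta})$ in $C^\beta(W_i)$. Together with (K1) this gives the third.

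For the last bound, foliate $M$ by stable lines and cut them into elements of $\cW^s$. On a piece in $\bH_k$ we have $|\cos\vf|_{C^{\alpha_0}}\le C(1+|k|)^{-2}$, which is summable.

(b) By (K1) we may discard very short curves. The others lie in finitely many strips. Write $\int_Wh\psi=\int_Ih(r,\vf_W(r))\,\omega(r)\,dr$. By Arzel\`a--Ascoli, the triples $(I,\vf_W,\omega)$ form a totally bounded set, when we compare the endpoints of the intervals, and compare $\vf_W$ in $C^1$ and $\omega$ in $C^\beta$ on their overlap. By (K1) and (K2), sufficiently close triples in the same strip give integrals that differ by at most $\eta\|h\|/2$. Choose a finite net. Then replace each integral of the net by its average over small horizontal translates, which are again close triples. These averages have the form $\int h\Psi_i\,d\mu$ with $\Psi_i$ bounded.
\end{proof}

\subsection{Verification of (M) and (O$_\infty$) for Arbitrary Sequences}

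\begin{lem}\label{lem:rigid}
There is a function $\zeta(\delta)$, tending to $0$ as $\delta\to0$, with the following property. Let $\phi,\phi'\in C^1(M)$ be bounded by $1$. Suppose that there are arbitrarily long compositions $R$ of maps in $\cF$ with $\|\phi'-\phi\circ R\|_{L^2}\le\delta$. Then $\|\phi-\int\phi\,d\mu\|_{L^2}\le\zeta(\delta)$.
\end{lem}

\begin{proof}
Below, $o(1)$ refers to $\delta\to0$ and is uniform in $\phi,\phi'$. Let $R=T_{m,0}$ and $k=\lfloor m/2\rfloor$. Consider the leaves at time $k$ defined by the two halves of $R$. If $m$ is large, then $w^+=\phi\circ T_{m,k}$ and $w^-=\phi'\circ T_{0,k}$ have H\"older constant at most $\sqrt\delta$ on stable and unstable leaves, respectively. Apply Proposition~\ref{prop:regularity} to $w^\pm/\sqrt\delta$. We obtain a function $a$, constant on the components of $M$ and bounded by $1$, with $\langle\phi\circ T_{m,k}-a\rangle=o(1)$. Time $k+1$ gives such a function $b$ with $\langle\phi\circ T_{m,k+1}-b\rangle=o(1)$. By Proposition~\ref{prop:uniform}, $\|a-b\circ T_k\|_{L^\infty}=o(1)$.

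Consider the bipartite graph on two copies of the set of components of $M$, in which $P$ is joined to $P'$ when $\mu(P\cap T_k^{-1}P')>0$. It is connected. Otherwise there would be unions of components $A,B$ with $0<\mu(A)<1$ and $T_kA=B$ mod $0$. Time reversal would give $T_kB=A$, contradicting the mixing of the single map $T_k$ \cite[Section 6.7]{CM}. Hence $a$ is within $o(1)$ of a constant, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:weak mixing}
If $f\in\cV$ and $\int f\,d\mu=0$, then $|\cL^{(n)}f|_w\to0$ as $n\to\infty$, uniformly over all compositions.
\end{lem}

\begin{proof}
Assume $|f|\le1$. Let $\mathcal H$ be the set of weak $L^2$ limits of sequences $F_i=\cL^{(n_i)}f$ with $n_i\to\infty$, where the maps may depend on $i$. Its elements have zero mean and are bounded by $1$. By Lemma~\ref{lem:weak} it suffices to prove that $s=\sup_{\phi\in\mathcal H}\|\phi\|_{L^2}$ is zero.

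Fix $\delta>0$ and a sequence $F_i\rightharpoonup\phi$ with $\|\phi\|_{L^2}^2>s^2-\delta^2$. Split the $i$th composition in half, so that $F_i=F_i'\circ R_i^{-1}$, where $R_i$ is the second half. Passing to a subsequence, we may assume $F_i'\rightharpoonup\phi'\in\mathcal H$. By Lemma~\ref{lem:weak}(b), $(F_i')$ is a Cauchy sequence for $|\cdot|_w$. By Lemma~\ref{lem:weak}(a), for $\psi\in C^1(M)$,
\[
\Big|\int(F_i'-F_j')\,\psi\circ R_i\,d\mu\Big|\le C|F_i'-F_j'|_w|\psi|_{C^1}.
\]
Let $j\to\infty$ and then $i\to\infty$. We get $\int\phi'\,\psi\circ R_i\,d\mu\to\int\phi\psi\,d\mu$, and by density this holds for all $\psi\in L^2$. Taking $\psi=\phi$,
\[
\lim_{i\to\infty}\|\phi'-\phi\circ R_i\|_{L^2}^2=\|\phi'\|_{L^2}^2-\|\phi\|_{L^2}^2<\delta^2 .
\]
Approximate $\phi$ and $\phi'$ within $\delta$ in $L^2$ by $C^1$ functions bounded by $1$. Lemma~\ref{lem:rigid} gives $\|\phi\|_{L^2}\le\zeta(3\delta)+\delta$. Letting $\delta\to0$ shows that $s=0$.
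\end{proof}

\begin{prop}\label{prop:M}
Let every $\bB_k$ be the completion of the complexification of $\cV$. Then {\rm(M)} and {\rm(O$_\infty$)} hold, with uniform constants, for every sequence in $\cF$ and all observables with $|g_k|_{C^\alpha}\le K$.
\end{prop}

\begin{proof}
Condition (O$_\infty$) follows from (K3) and the exponential series. The first two bounds in (M) follow from Lemma~\ref{lem:weak}(a) and (K1). It remains to prove the exponential decay.

By Lemma~\ref{lem:weak}(b), the set $\cV_0=\{h\in\cV:\int h\,d\mu=0,\ \|h\|<1\}$ is totally bounded for $|\cdot|_w$. Since $|\cL^{(n)}h|_w\le C|h|_w$, the convergence in Lemma~\ref{lem:weak mixing} is uniform on $\cV_0$. Now apply the third bound of Lemma~\ref{lem:weak}(a) to the second half of a long composition. For each $\eta>0$ we find $n_1\ge n_0$ such that $\tri\cL^{(n_1)}h\tri_+\le\eta$ for all $h\in\cV_0$ and all compositions. Put $f=1\pm\cL^{(n_1)}h$. If $\eta$ is small, (K4) gives
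\[
\cN(f-\eta)\le\chi(1+\eta)+\eta\le1-2\eta\le\tri f-\eta\tri_-,\qquad\tri f-\eta\tri_+\le1\le L_0(1-2\eta).
\]
Thus $f-\eta\in\cC$, that is, $\|\cL^{(n_1)}h\|\le1-\eta$. Iterating completes the proof.
\end{proof}

Theorem~\ref{thm:memory} follows by applying (M) to $\phi-\int\phi\,d\mu$ and using (K3).

\subsection{Variance and Approximate Coboundaries}

\begin{proof}[Proof of Theorem~\ref{thm:livsic}]
Extend the sequence of maps arbitrarily to $\bZ$, and set $g_i=0$ for $i\notin[0,n)$. Let $X_i=g_i\circ T_{i,0}$, $\Gamma_{ij}=\bE(X_iX_j)$ and $e_i=\sum_j\Gamma_{ij}$. By Theorem~\ref{thm:memory}, $|\Gamma_{ij}|\le Ce^{-c|i-j|}$. So $\Gamma$ is a positive semidefinite matrix of bounded norm, whence $\Gamma^2\le C\Gamma$ and
\begin{equation}\label{eq:bessel}
\sum_ie_i^2\le C\sigma_n^2 .
\end{equation}
For finitely supported weights $\theta_i$ we also have the identity
\begin{equation}\label{eq:IMS}
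\Big\|\sum_i\theta_iX_i\Big\|_{L^2}^2=\sum_i\theta_i^2e_i-\frac12\sum_{i,j}(\theta_i-\theta_j)^2\Gamma_{ij},
\end{equation}
a discrete form of the IMS localization formula.

For $0\le k\le n$, let $m_k$ be the largest $m\in\{0,\dots,n\}$ with $m\sum_{|i-k|\le m}|e_i|\le1$. Then $|m_{k+1}-m_k|\le1$. If $m_k=m<n$, maximality and the Cauchy--Schwarz inequality give
\[
(m+1)^2(2m+3)\sum_{|i-k|\le m+1}e_i^2>1 .
\]
By \eqref{eq:bessel} this happens for at most $C(m+1)^4\sigma_n^2$ values of $k$. Hence
\begin{equation}\label{eq:mk}
\sum_{k=0}^n(1+m_k)^{-6}\le C(1+\sigma_n^2).
\end{equation}

Let $m_*$ be a large constant. If $m_k<m_*$, set $u_k=0$. Otherwise put $\theta_i^k=\max\{0,1-|i-k|/m_k\}$ and
\[
w_k^-=\sum_{i<k}\theta^k_i\,g_i\circ T_{i,k},\qquad w_k^+=-\sum_{i\ge k}\theta_i^k\,g_i\circ T_{i,k}.
\]
Take the leaves at time $k$ defined by the $n$ following and the $n$ preceding maps. Since leaves are contracted exponentially, $w_k^+$ and $w^-_k$ have $\alpha$-H\"older constant at most $C$ on stable and unstable leaves, respectively. Applying \eqref{eq:IMS} to $\theta^k$, and to its restriction to $i\ge k$, we get
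\[
\|w_k^--w_k^+\|_{L^2}^2\le C/m_k,\qquad\|w_k^+\|_{L^2}\le C .
\]
Proposition~\ref{prop:regularity} provides $u_k$ with bounded H\"older constant and $\langle w_k^+-u_k\rangle\le Cm_k^{-\kappa/2}$. If $m_*$ is large, the $L^2$ bound on $w_k^+$ shows that $|u_k|\le C$ at some point of each component. Hence $|u_k|_{C^\alpha}\le C$.

Let $Y_k=g_k+u_k-u_{k+1}\circ T_k$. If $m_k>m_*$, then
\[
g_k+w_k^+-w_{k+1}^+\circ T_k=\sum_{i>k}(\theta_i^{k+1}-\theta_i^k)\,g_i\circ T_{i,k}.
\]
The sum has $\cO(m_k)$ nonzero coefficients, each $\cO(1/m_k)$. As $\Gamma$ is bounded, its $L^2$ norm is $\cO(m_k^{-1/2})$. So $\langle Y_k\rangle$ is bounded by a constant times a negative power of $m_k$. By Proposition~\ref{prop:uniform} there is $\kappa_2\in(0,1)$ such that $\|Y_k\|_{L^\infty}\le C(1+m_k)^{-\kappa_2}$. This is trivially true for $m_k\le m_*$ as well. The theorem follows from \eqref{eq:mk}, with $q=6/\kappa_2$.
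\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
We have
\begin{equation}\label{eq:telescope}
S_n=u_n\circ T_{n,0}-u_0+\sum_{k<n}Y_k\circ T_{k,0},
\end{equation}
and H\"older's inequality gives $\sum_k\|Y_k\|_{L^\infty}\le Cn^{1-1/q}(1+\sigma_n^2)^{1/q}$. This proves the first claim. For the second, $\bar u=n^{-1}\sum_{k<n}u_k$ is bounded in $C^\alpha$ and satisfies
\[
\|g+\bar u-\bar u\circ T\|_{L^\infty}\le C\big((1+\sigma_n^2)/n\big)^{1/q}.
\]
By Arzel\`a--Ascoli we can take a uniform limit along a subsequence on which $\sigma_n^2/n\to0$.
\end{proof}

\subsection{Central Limit Theorem for Sequential Dispersing Billiards}

\begin{lem}\label{lem:moments}
Let $\rho=1$. For each $j\ge1$ and $V>0$ there is $C_{j,V}$ such that $\sigma_n^2\le V$ implies $\bE(|\hS_n|^j)\le C_{j,V}$.
\end{lem}

\begin{proof}
Here constants may depend on $j$ and $V$. We may assume that the $g_k$ have zero mean, and that $j$ is even with $j\ge\max\{4,2q\}$. With $Y_k$ as above, let $\xi_k=Y_k\circ T_{k,0}$ and $\eta_k=\|Y_k\|_{L^\infty}$, so that $\sum_k\eta_k^{j/2}\le C$. By \eqref{eq:telescope}, $Z=\sum_k(\xi_k-\bE\xi_k)$ differs from $S_n$ by a bounded function. So $\bE Z^2\le C$, and it suffices to bound $\bE Z^j$.

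Consider $j$ functions with bounded $C^\alpha$ norms, evaluated at times that span an interval of length $d$. Some gap between consecutive times has length at least $d/j$. By (M) and (K3), the expectation of any subproduct factors across this gap, up to $\cO(e^{-cd})$. The joint cumulant is a polynomial in these expectations, and it vanishes when they all factor. Hence it is $\cO(e^{-cd})$.

Each $\xi_k$ is a sum of two such functions, at times $k$ and $k+1$. By multilinearity, $\cum(\xi_{k_1},\dots,\xi_{k_j})=\cO(e^{-cd})$ with $d=\max k_i-\min k_i$. This cumulant is also at most $C\prod_i\eta_{k_i}$ in modulus. Taking the geometric mean of the two bounds,
\[
|\cum(\xi_{k_1},\dots,\xi_{k_j})|\le Ce^{-cd}\prod_i\eta_{k_i}^{1/2}\le Ce^{-cd}\sum_i\eta_{k_i}^{j/2}.
\]
Summing over $k_1,\dots,k_j$ shows that the $j$th cumulant of $Z$ is bounded.

Let $\mathfrak m=1+\bE Z^j$. By H\"older's inequality, $\bE|Z|^i\le C\mathfrak m^{(i-2)/(j-2)}$ for $2\le i\le j$. The difference between $\bE Z^j$ and the $j$th cumulant is a linear combination of products of two or more moments, whose orders are at least $2$ and add up to $j$. Therefore $\mathfrak m\le C+C\mathfrak m^{(j-4)/(j-2)}$, and so $\mathfrak m\le C$.
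\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:billiard}]
By Proposition~\ref{prop:M}, Section~\ref{sec:abs proof} applies with $p=\infty$. Suppose first that $\rho=1$. Since $\mu$ is invariant, Lemma~\ref{lem:moments} holds for every block $S_b-S_a$. Lemma~\ref{lem:blocks} then gives
\begin{equation}\label{eq:final}
|\Pi_{0,n}^{(j)}(t)|\le C_j(1+\sigma_n^2)\qquad\text{for all $j\ge2$ and real }|t|\le t_1 .
\end{equation}
A general $\rho$ has bounded norm by (K3), so it belongs to $\cD_0$ once the constant in (M) is taken large enough. By the second bound of Lemma~\ref{lem:additive}, replacing the initial density $1$ by $\rho$ changes each $\Pi^{(j)}_{0,n}$, and in particular $\sigma_n^2$, by a bounded amount. Thus \eqref{eq:final} holds for $\rho$ too.

If $\sigma_n\ge1$, the case $j=3$ allows us to apply Lemma~\ref{lem:esseen} with $D=1$, which yields $\Delta_n\le C\sigma_n^{-1}$. If $\sigma_n<1$, this bound is trivial. Finally, \eqref{eq:final} at $t=0$ bounds the $j$th cumulant of $\hS_n$ by $C_j(1+\sigma_n^2)$. An even moment of order $j$ is a sum of products of at most $j/2$ cumulants, which gives the moment bounds.
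\end{proof}

\end{document}
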